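# Growth exponents of all orders for a field amplified by white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a field mode of energy $\omega(\vec k)$ coupled multiplicatively, with strength $D$, to white noise. The growth exponent $G_q$ of the $q$-th moment of its amplitude depends only on $\alpha=D\omega^{-3/2}$. We prove three results. First, for every real $q$ the exponent is the unique root of an infinite-product equation built from the levels of a self-adjoint quartic oscillator. Second, explicit upper and lower bounds give $G_q=R(q\alpha^2/2)[1+O(1/q)]$ uniformly in $\alpha$. The function $R$ has a singular point, which separates growth of parametric-resonance type from growth of spinodal type. Third, $\alpha^{-2/3}G_q(\alpha)$ is strictly increasing for every real $q>0$, and the power $2/3$ is optimal. Hence every positive moment of a softer mode grows strictly faster in physical time, whatever the mass and the coupling.

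## 1. Introduction

Noise can feed energy into a system that would otherwise be stable. This matters for particle production after a phase transition. There a field is usually amplified either by spinodal decomposition, which needs a negative mass squared, or by parametric resonance, which needs an oscillating background. A randomly fluctuating mass provides a third route.

Ishihara [1] studied this route for white noise. He proposed an approximate exponent, found numerically that the exponent increases with $\alpha$, and inferred that soft modes are amplified most. His formula behaves as $\alpha^2e^{-1/2\alpha^2}$ for weak noise and as $\alpha^{1/2}$ for strong noise.

The same equation describes one-dimensional localization, where much more is known. The exponent of a typical trajectory is given by Airy functions, and its actual limiting behaviours are $\alpha^2$ and $\alpha^{2/3}$ [2, 3]. Moments are harder, because rare trajectories dominate them. Their exponents exist by general theory [4]. Schomerus and Titov [5] and Zillmer and Pikovsky [6] treated even integer orders by finite matrices. The weak-noise limit at fixed $q$ and the large-$q$ limit at fixed noise are also known [5–8].

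For general $q$, Fyodorov, Le Doussal, Rosso and Texier [8] formulated a non-self-adjoint eigenvalue problem and studied it numerically and by a WKB method. Its $\mathrm{SL}(2,\mathbb R)$ structure was developed in Ref. [9], and an explicit secular equation was found for Cauchy noise [10]. The quartic potential used below occurs in Ref. [8] and in the recent multichannel theory of Ref. [11], which leaves absolute moments of general order undetermined. For integer $q$, the finite matrices are those of the quasi-exactly solvable quartic, whose large-size spectrum has been studied through periods of elliptic integrals [12].

To our knowledge, three things have been missing for Gaussian noise: an expression for the exponent of general order through a self-adjoint spectrum, an approximation with an error controlled for all $\alpha$, and a proof that soft modes grow fastest at general order. This paper supplies them. In §2 we derive the exact equation and the bounds. In §3 we prove the monotonicity. Section 4 collects the conclusions.

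## 2. Exponents of the moments in a scalar field theory

### 2.1 Equation of motion

The model of Ref. [1] is

$$
\frac{d^2\phi}{dt^2}+\big(\omega^2+Dn(t)\big)\phi=0,\qquad \langle n(t)n(t')\rangle=\delta(t-t'),
$$

with centred Gaussian noise $n$ and $D>0$. Put $\tau=(D^2/2)^{1/3}t$ and $E=(2/\alpha^2)^{2/3}$. Then

$$
d\phi=p\,d\tau,\qquad dp=-E\phi\,d\tau-\sqrt2\,\phi\,dW. \tag{2.1}
$$

The Itô and Stratonovich readings coincide. We assume $E\ge0$ and a nonzero deterministic initial condition.

The mean $\langle\phi\rangle$ obeys the noiseless equation, so it does not measure amplification. We use the amplitude $A=(\phi^2+p^2)^{1/2}$ and define

$$
L(q,E)=\lim_{\tau\to\infty}\frac1\tau\ln\langle A^q\rangle .
$$

The exponent of $\langle A^q\rangle^{1/q}$ per unit of $\omega t$, the time variable of Ref. [1], is $G_q$. The rate per unit physical time is $\omega G_q$. These are

$$
G_q(\alpha)=\Big(\frac{\alpha^2}{2}\Big)^{1/3}\frac{L}{q},\qquad
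\omega G_q=\Big(\frac{D^2}{2}\Big)^{1/3}\frac Lq . \tag{2.2}
$$

Let $x=p/\phi$ and $P(x)=E+x^2$. The generator of (2.1) maps $|\phi|^qf(x)$ to $|\phi|^q\mathcal Lf(x)$, where

$$
\mathcal L=\partial^2-P\partial+qx,\qquad \partial=d/dx .
$$

### 2.2 An exact equation for the exponents

Let $\varepsilon_0(q)<\varepsilon_1(q)<\cdots$ be the eigenvalues in $L^2(\mathbb R)$ of

$$
H_q=-\partial^2+\tfrac14(E+x^2)^2-(q+1)x .
$$

**Theorem 1.** *For every real $q$, the exponent $L(q,E)$ is the unique solution $\lambda>-\varepsilon_0(q)$ of*

$$
\prod_{n=0}^\infty\frac{\varepsilon_n(q)+\lambda}{\varepsilon_n(0)}=1 . \tag{2.3}
$$

*It is independent of the initial condition, analytic in $(q,E)$, and positive for $q>0$.*

*Proof.* **(a) The Wronskian.** Set

$$
\nu=q+1,\qquad U=Ex+\tfrac13x^3,\qquad Q=\tfrac14P^2-\nu x+\lambda .
$$

We use the standard theory of $\psi''=Q\psi$ for polynomial $Q$ [13]. There are unique solutions with

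$$
\psi_+\sim x^qe^{-U/2}\quad(x\to+\infty),\qquad \psi_-\sim|x|^{-q-2}e^{U/2}\quad(x\to-\infty),
$$

and they are entire in $(\lambda,q,E)$. At each end, solutions have asymptotic expansions given by the formal series solutions. These expansions are termwise differentiable and locally uniform in the parameters.

The functions $f=e^{U/2}\psi_+$ and $g=e^{-U/2}\psi_-$ satisfy

$$
\mathcal Lf=\lambda f,\qquad g''+(Pg)'+qxg=\lambda g .
$$

The Wronskian is

$$
\Delta(\lambda,q)=\psi_+\psi_-'-\psi_+'\psi_-=Pfg+fg'-f'g .
$$

Evaluating it at the two ends gives

$$
\begin{aligned}
f&\sim x^q, & g&\sim\Delta\,x^{-q-2} &&(x\to+\infty),\\
f&\sim\Delta\,|x|^q, & g&\sim|x|^{-q-2} &&(x\to-\infty).
\end{aligned}\tag{2.4}
$$

The series in $1/x$ multiplying each leading term is the same at both ends, because it obeys the same recursion.

The Wronskian vanishes exactly at $\lambda=-\varepsilon_n(q)$. For $\lambda>-\varepsilon_0(q)$ both $\psi_\pm$ are positive, since a zero would produce a half-line Dirichlet eigenvalue below $\varepsilon_0$.

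Now take $f$ at $(\lambda,E)$ and $g_1$ at $(\lambda_1,E_1)$. The differential equations give

$$
\big[(E_1+x^2)fg_1+fg_1'-f'g_1\big]'=(\lambda_1-\lambda)fg_1+(E_1-E)f'g_1 .
$$

By (2.4), the left side integrates to $\Delta_1-\Delta$. Therefore

$$
\partial_\lambda\Delta=\int fg\,dx,\qquad \partial_E\Delta=\int f'g\,dx . \tag{2.5}
$$

Since $fg/\Delta$ is the diagonal of the Green function of $H_q+\lambda$,

$$
\partial_\lambda\ln\Delta=\sum_n\frac1{\varepsilon_n(q)+\lambda}. \tag{2.6}
$$

Thus $\Delta$ increases from $0$ to $\infty$ on $(-\varepsilon_0,\infty)$. The equation $\Delta=1$ has exactly one root there, and this root is analytic in $(q,E)$.

**(b) The root is the exponent.** The condition $\Delta=1$ is the equal-tail condition of Refs. [8, 9]. When it holds, $F=|\phi|^qf(p/\phi)$ extends across $\phi=0$ to a smooth positive function on the punctured plane, homogeneous of degree $q$. Hence $F/A^q$ lies between two positive constants.

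By Itô's formula, $M=e^{-\lambda\tau}F$ satisfies

$$
dM=-\sqrt2\,(\phi\,\partial_pF/F)\,M\,dW .
$$

The coefficient is bounded, so $M$ is a martingale. It follows that $\langle A^q\rangle e^{-\lambda\tau}$ stays between two positive constants, and $L=\lambda$. In particular, $L(0,E)=0$ implies $\varepsilon_0(0)>0$ and $\Delta(0,0)=1$.

**(c) The product.** Identifying such a Wronskian with a spectral determinant is classical [13, 14]. Here we must also fix its dependence on $q$. For $Q\ge0$ define

$$
I(\lambda,\nu)=\lim_{b\to\infty}\int_{-b}^{b}\Big(\sqrt{\tfrac14P^2-\nu x+\lambda}-\tfrac12P\Big)dx . \tag{2.7}
$$

We use two standard estimates [15].

The first is the Bohr–Sommerfeld rule for the potential $V$ of $H_q$,

$$
\int(\varepsilon_n-V)_+^{1/2}dx=\pi(n+\tfrac12)+O(1/n).
$$

Its left side is $\varepsilon_n^{3/4}$ times a function of $(E\varepsilon_n^{-1/2},\nu\varepsilon_n^{-3/4})$ that is analytic near the origin and even in its second argument. Hence $\varepsilon_n\asymp n^{4/3}$ and $\varepsilon_n(q)/\varepsilon_n(0)=1+O(n^{-2})$. Integrating (2.6) now gives

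$$
\Delta(\lambda,0)=\prod_n\Big(1+\frac{\lambda}{\varepsilon_n(0)}\Big),\qquad
\frac{\Delta(\lambda,q)}{\Delta(\lambda,0)}=c_q\prod_n\frac{\varepsilon_n(q)+\lambda}{\varepsilon_n(0)+\lambda},
$$

where $c_q$ is independent of $\lambda$. The last product tends to $1$ as $\lambda\to\infty$.

The second estimate is that the Liouville–Green approximation to $\psi_\pm$ and $\psi_\pm'$ has relative error of order $\int|Q^{-1/4}(Q^{-1/4})''|dx=O(\lambda^{-3/4})$. With our normalizations it gives $\ln\Delta=I+O(\lambda^{-3/4})$. The function $I$ is even in $\nu$, and

$$
\partial_\nu^2I=-\tfrac14\int x^2Q^{-3/2}dx=O(\lambda^{-3/4}).
$$

So $\Delta(\lambda,q)/\Delta(\lambda,0)\to1$ and $c_q=1$. The left side of (2.3) therefore equals $\Delta(\lambda,q)$.

**(d) Positivity.** Reflection of $x$ maps $H_q$ to $H_{-2-q}$. This recovers the known symmetry $L(q)=L(-2-q)$, so $L(-2)=L(0)=0$. The function $L$ is convex in $q$ by Hölder's inequality. It is analytic, and it is not identically zero because $L>-\varepsilon_0(q)\to\infty$ as $q\to\infty$. Hence $L>0$ for $q>0$. ∎

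### 2.3 Upper and lower estimates of the exponents

Let $\lambda_0(\nu)=\max_x(\nu x-P^2/4)$, so that $Q\ge0$ exactly when $\lambda\ge\lambda_0$. The elliptic integral $I$ increases to infinity with $\lambda$. Define

$$
\ell(\nu,E)=\min\{\lambda\ge\lambda_0(\nu):\ I(\lambda,\nu)\ge0\},\qquad R(s)=\frac{\ell(s,1)}{s}. \tag{2.8}
$$

Rescaling $x$ gives $\ell(\nu,E)=E^2\ell(\nu E^{-3/2},1)$ for $E>0$.

**Theorem 2.** *The following bounds hold, the lower one for $q>1$ and the upper one for $q>0$:*

$$
\frac q{q-1}\,\ell(q-1,E)\le L(q,E)<\ell(q+1,E). \tag{2.9}
$$

*In terms of $\alpha$ they read*

$$
R\Big(\frac{(q-1)\alpha^2}2\Big)\le G_q(\alpha)<\frac{q+1}q\,R\Big(\frac{(q+1)\alpha^2}2\Big). \tag{2.10}
$$

*Proof of the upper bound.* Take $\lambda=\ell(q+1,E)$. Then $\lambda\ge\lambda_0>-\varepsilon_0$, and we may put $r=(fg/\Delta)^{1/2}$. Direct differentiation gives

$$
Qr^2=rr''+\frac1{4r^2},\qquad \Big(\ln\frac gf\Big)'=\frac1{r^2}-P .
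$$

By (2.4), the symmetric integral of $r^{-2}-P$ is $2\ln\Delta$. The arithmetic–geometric mean inequality gives

$$
\sqrt Q\le Qr^2+\frac1{4r^2}=rr''+\frac1{2r^2}.
$$

Subtract $P/2$ and integrate, using $r\sim1/|x|$ to discard the boundary terms. The result is

$$
0\le I\le\ln\Delta-\int r'^2dx .
$$

Thus $\Delta>1$, and $L<\lambda$.

*Proof of the lower bound.* Put $\mu=q-1$. For a bounded deterministic function $h(\tau)$ define

$$
Z=\exp\Big(-\frac1{\sqrt2}\int_0^\tau h\,dW-\frac14\int_0^\tau h^2d\tau'\Big).
$$

By the Cameron–Martin formula and the linearity of (2.1), $\phi_h=\langle Z\phi\rangle$ solves $\ddot\phi_h=(h-E)\phi_h$. Hölder's inequality bounds its amplitude:

$$
A_h\le\langle A^q\rangle^{1/q}\langle Z^{q/\mu}\rangle^{\mu/q}
=\langle A^q\rangle^{1/q}\exp\Big(\frac1{4\mu}\int_0^\tau h^2d\tau'\Big).
$$

If $A_h$ has exponent $\gamma$, and a bar denotes the time average, then

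$$
\frac\mu qL\ge\mu\gamma-\tfrac14\overline{h^2}. \tag{2.11}
$$

We make the right side equal to $\lambda=\ell(\mu,E)$. The initial condition is at our disposal.

If $\lambda=\lambda_0(\mu)$, let $a$ maximize $\mu x-P^2/4$. Take the constant $h=P(a)$ and $\phi_h=e^{a\tau}$. The right side of (2.11) is then $\lambda_0$.

Otherwise $Q=P^2/4-\mu x+\lambda$ is strictly positive and $I(\lambda,\mu)=0$. Let $\dot x=-2\sqrt Q$, restarting at $+\infty$ whenever $x$ reaches $-\infty$. This motion has the finite period $\tau_0=\int dx/(2\sqrt Q)$. Choose

$$
h=P-2\sqrt Q=\frac{4(\mu x-\lambda)}{P+2\sqrt Q},
$$

which is continuous and periodic in $\tau$. Since $\dot x=h-E-x^2$, we have $x=\dot\phi_h/\phi_h$ for a solution $\phi_h$. Between successive zeros of $\phi_h$, the quantity $\ln|\dot\phi_h|$ increases by the symmetric integral $\gamma\tau_0=\int x\,dx/(2\sqrt Q)$. Finally,

$$
\mu x-\lambda-\tfrac14h^2=2\sqrt Q\,\big(\tfrac12P-\sqrt Q\big).
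$$

Integrating over one period gives $\tau_0(\mu\gamma-\lambda-\overline{h^2}/4)=-I=0$, as required. ∎

As a check, at $E=0$ and $q=4$ the constant choice of $h$ gives $L\ge81^{1/3}$. The exact value is $84^{1/3}$ [5].

### 2.4 High moments and the two mechanisms

We now evaluate $R$, setting $E=1$ and writing $\ell(s)=\ell(s,1)$. Define $a>0$ by $s=a+a^3$, and let $c^2=2(1+a^2)$. Then

$$
\lambda_0=\tfrac14(1+a^2)(3a^2-1),\qquad 4Q\big|_{\lambda=\lambda_0}=(x-a)^2\big[(x+a)^2+c^2\big].
$$

With $v=x+a$, a primitive of $(x-a)\sqrt{v^2+c^2}$ is

$$
\tfrac13(v^2+c^2)^{3/2}-av\sqrt{v^2+c^2}-ac^2\operatorname{arsinh}(v/c).
$$

The sum of its values at $x=\pm b$ has no constant term as $b\to\infty$. Hence $I(\lambda_0,s)$ is minus its value at $x=a$:

$$
I(\lambda_0,s)=2a(1+a^2)\operatorname{arsinh}\sqrt{\frac{2a^2}{1+a^2}}-\frac23\sqrt{2+6a^2}.
$$

This changes sign once, at the root $a_c$ of

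$$
\frac{3a(1+a^2)}{\sqrt{2+6a^2}}\operatorname{arsinh}\sqrt{\frac{2a^2}{1+a^2}}=1, \tag{2.12}
$$

because the left side increases from $0$ to $\infty$. Substitution gives $a_c\simeq0.68$ and $s_c=a_c+a_c^3\simeq1.0$. Therefore

$$
R(s)=\frac{3a^2-1}{4a}\quad(s\ge s_c),\qquad I\big(sR(s),s\big)=0\quad(s<s_c). \tag{2.13}
$$

For $s<s_c$, the function $R$ lies strictly above the analytic continuation of the first expression. So $R$ is not analytic at $s_c$.

Expanding (2.7) gives $I=\pi\lambda-\pi s^2/8+\cdots$, and hence $\ell\sim s^2/8$ as $s\to0$. Equation (2.13) gives $\ell\sim\frac34s^{4/3}$ as $s\to\infty$. Also, $\sqrt Q$ is concave in $(s,\lambda)$, so the region $\{Q\ge0,\ I\ge0\}$ is convex. Thus $\ell$ is convex, and it is positive for $s>0$.

It follows that $K=\sup_{s>0}\ell(2s)/\ell(s)$ is a finite absolute constant. Convexity gives $s\ell'\le K\ell$ for the one-sided derivatives. Hence $\ell(\theta s)\le\theta^K\ell(s)$ for $\theta\ge1$. Inserting this in (2.10) proves the following.

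**Corollary.** *For all $q>1$ and all $\alpha>0$,*

$$
\Big(1-\frac1q\Big)^K\le\frac{G_q(\alpha)}{R(q\alpha^2/2)}\le\Big(1+\frac1q\Big)^K. \tag{2.14}
$$

The functions $h$ used above therefore attain the exponent to leading order in $q$. For $q\alpha^2<2s_c$, $h$ is periodic with two cycles per oscillation of the field, as in parametric resonance. For $q\alpha^2>2s_c$, $h$ is constant and makes the squared frequency negative, as in spinodal decomposition.

## 3. Dependence of the exponents on the mode

An increase of $G_q$ with $\alpha$ does not by itself show that soft modes grow faster, because the physical rate $\omega G_q$ contains another factor of $\omega$. The following stronger statement is needed.

**Theorem 3.** *For every real $q>0$ and every $E\ge0$, we have $\partial_EL(q,E)<0$. Consequently,*

$$
\frac{d\ln G_q}{d\ln\alpha}>\frac23\qquad\text{for all }\alpha>0, \tag{3.1}
$$

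*and $\omega G_q$ is strictly decreasing in $\omega$ and strictly increasing in $D$. The constant $2/3$ cannot be increased for any $q$.*

The consequences follow from (2.2). Optimality follows because $\alpha^{-2/3}G_q$ has the finite limit $2^{-1/3}L(q,0)/q$ as $\alpha\to\infty$.

To prove the main assertion, we write $\partial_EL$ through the slope at the origin of a function $\Phi$ with equal tails. We then show that a vanishing slope would force the tails to differ.

### 3.1 An equation for the overlap of the eigenfunctions

Take $f$ and $g$ at $\lambda=L$, and define

$$
\Phi(S)=\int g(x)f(x+S)\,dx>0 .
$$

Equation (2.5) gives

$$
\partial_EL=-\Phi'(0)/\Phi(0). \tag{3.2}
$$

By (2.4) with $\Delta=1$ and dominated convergence,

$$
|S|^{-q}\Phi\to\int g\,dx,\qquad \frac{\Phi'}\Phi\to0,\qquad\frac{\Phi''}\Phi\to0\qquad(S\to\pm\infty). \tag{3.3}
$$

Put $C=q(q+2)$ and $\Pi=S^2+4E$. We claim that

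$$
4S\Phi'''+6\Phi''-L(4S\Phi'+2\Phi)=(S\Pi\Phi')'-CS\Phi . \tag{3.4}
$$

To derive this we use the $\mathfrak{sl}_2$ generators, as in Ref. [9]. Let $N=qx-x^2\partial$ and $J=q-2x\partial$, and let $T$ be the shift $x\to x+S$. Then

$$
\mathcal L=\partial^2-E\partial+N,\qquad [J,\partial]=2\partial,\qquad[J,N]=-2N,
$$

$$
J^2+2J+4N\partial=C,\qquad T\mathcal L=(\mathcal L+SJ-S^2\partial)T .
$$

These operators preserve the class of smooth functions that have the same differentiable expansion $|x|^q\sum_{k\ge0}c_kx^{-k}$ at both ends. For $\varphi$ in this class,

$$
g(\mathcal L-L)\varphi=(g\varphi'-g'\varphi-Pg\varphi)'.
$$

The right side integrates to zero, because the bracket tends to $-c_0$ at both ends. Writing $\{O\}=\int g\,Of\,dx$, we thus have $\{\mathcal LO\}=\{O\mathcal L\}=L\{O\}$.

The choice $O=T$ gives

$$
\{NT\}=L\Phi+E\Phi'-\Phi'',\qquad\{JT\}=S\Phi'.
$$

Since $dT/dS=\partial T$, we also have

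$$
\{J\partial T\}=(S\Phi')',\qquad\{J^2T\}=C\Phi-2S\Phi'-4(L\Phi+E\Phi'-\Phi'')'.
$$

The choice $O=JT$ gives

$$
\{(4\partial^2-2E\partial-2N+SJ^2-S^2J\partial)T\}=0 .
$$

Substituting the preceding four expressions yields (3.4).

### 3.2 Proof of the monotonicity

Suppose that $\Phi'(0)=0$. Equation (3.4) then gives $\Phi''(0)=L\Phi(0)/3>0$. Define the smooth functions

$$
y=\Phi'/\Phi,\qquad X=y^2+y/S,\qquad\kappa=2y'+X-L .
$$

We have $\kappa(0)=0$, and by (3.3)

$$
\kappa(S)\to-L<0\qquad(S\to+\infty). \tag{3.5}
$$

The left side of (3.4) equals $2(S\Phi^2\kappa)'/\Phi$. On the right side we substitute $\Phi''/\Phi=(\kappa+L+y^2-y/S)/2$. This gives

$$
2(m_1\kappa)'=m_1\Theta,\qquad m_1=S\Phi^2e^{-S^3/12-ES}, \tag{3.6}
$$

where

$$
\Theta=2E(L+X)+\tfrac12LS^2+\tfrac12S^2y^2+\tfrac52Sy-C . \tag{3.7}
$$

Steps 1–4 show that $\kappa\le0$ for $S>0$. Step 5 derives the contradiction.

**Step 1: $y>0$ for $S>0$.** Let

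$$
\zeta=4S\Phi''+2\Phi'-S\Pi\Phi'=4\sqrt S\,e^{S^3/12+ES}\big(\sqrt S\,e^{-S^3/12-ES}\Phi'\big)'.
$$

Then $\zeta(0)=0$, and (3.4) reads

$$
\zeta'=4LS\Phi'+(2L-CS)\Phi .
$$

Initially $\Phi'>0$. Suppose that it has a first positive zero $S_1$. Then $\zeta(S_1)\le0$, which requires $CS_1>2L$. Hence both $\zeta$ and $\Phi'$ are negative just after $S_1$.

As long as $\Phi'$ remains negative, $\zeta$ keeps decreasing, and so does $\sqrt S\,e^{-S^3/12-ES}\Phi'$. Thus $\Phi'$ stays negative for ever. This contradicts $\Phi\to\infty$.

**Step 2: a comparison function.** Let $u$ be the even entire solution of $4u''+2u'/S=Lu$ with $u(0)=1$. Its even Taylor coefficients are positive. The function $y_0=2u'/u$ is positive for $S>0$ and satisfies

$$
2y_0'+X_0=L,\qquad X_0=y_0^2+y_0/S . \tag{3.8}
$$

Differentiation gives $2y_0''+(2y_0+1/S)y_0'=y_0/S^2>0$. Since $y_0'(0)=L/3$, it follows that $y_0'>0$ throughout.

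Multiplying (3.8) by $S$ and differentiating twice gives

$$
(S^{5/2}u^2y_0'')'=-S^{3/2}u^2\,(Sy_0'^2+2y_0y_0')<0 .
$$

Hence $X_0'=-2y_0''>0$, which is equivalent to

$$
y_0'>\frac{y_0}{S(1+2Sy_0)}. \tag{3.9}
$$

Let $\Theta_0$ be (3.7) with $y$ replaced by $y_0$. Because $E\ge0$, the function $\Theta_0$ increases strictly, and it tends to $+\infty$.

**Step 3: $y<y_0$ for $S>0$.** Put $\delta=y-y_0$ and $m_2=u\sqrt{S\Phi}$. Subtracting (3.8) from the definition of $\kappa$, and using (3.6), we obtain

$$
2(m_2\delta)'=m_2\kappa,\qquad 2(m_1\kappa)'=m_1(\Theta_0+\beta\delta), \tag{3.10}
$$

where

$$
\beta=\tfrac12\Pi\,(y+y_0)+2E/S+\tfrac52S>0 .
$$

Regard (3.10) as a linear system for $(\delta,\kappa)$ with source $\Theta_0$. Its integrated form is a Volterra system with positive kernels. The iteration converges on bounded intervals even when started at $S=0$. Indeed, the first equation gives $|\delta(S)|\le\text{const}\cdot S\sup_{[0,S]}|\kappa|$, which compensates $\beta=O(1/S)$.

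So if the source and the initial data share a sign, the solution has that sign. In particular, if $\Theta_0$ were positive on all of $(0,\infty)$, then $\kappa$ would be positive, contrary to (3.5).

Therefore $\Theta_0$ changes from negative to positive at some $S_*>0$, and

$$
\delta<0,\qquad\kappa<0\qquad\text{on }(0,S_*]. \tag{3.11}
$$

Suppose that $\delta$ has a first zero $S_1>S_*$. Then $\kappa(S_1)=2\delta'(S_1)\ge0$, and the source is positive beyond $S_1$. Hence $\kappa\ge0$ on $[S_1,\infty)$, again contrary to (3.5).

**Step 4: $\kappa\le0$ for $S>0$.** Suppose that $(S_1,S_2)$ is a maximal interval on which $\kappa>0$. By (3.5) and (3.11), $0<S_1<S_2<\infty$. Equation (3.6) at the end points gives

$$
\Theta(S_1)\ge0\ge\Theta(S_2). \tag{3.12}
$$

Inside the interval, Steps 1 and 3 give $X<X_0$, so $2y'=\kappa+L-X>2y_0'$. The right side of (3.9) increases with $y_0$. Therefore

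$$
y'>\frac y{S(1+2Sy)}>0,\qquad X'=\Big(2y+\frac1S\Big)\Big(y'-\frac y{S(1+2Sy)}\Big)>0 .
$$

By (3.7), $\Theta$ increases strictly on the interval. This contradicts (3.12).

**Step 5: the tails differ.** The function $\Psi(S)=\Phi(-S)$ satisfies (3.4) with the sign of the right side reversed. Multiply the equation for $\Phi$ by $\Psi$ and the equation for $\Psi$ by $\Phi$. Adding and integrating from $0$ gives

$$
4S(\Psi\Phi''+\Phi\Psi''-\Phi'\Psi')+2(\Phi\Psi)'-4LS\Phi\Psi=S\Pi(\Psi\Phi'-\Phi\Psi').
$$

In terms of $w=(\ln(\Phi/\Psi))'$, this is

$$
w'+\Big(\frac1{2S}+\frac\Pi4+y-w\Big)w=\kappa,\qquad w(0)=0 .
$$

Multiply by the positive integrating factor $\sqrt S\exp\int_0^S(\Pi/4+y-w)$. Step 4 and (3.11) then give $w<0$ for all $S>0$.

Thus $\Phi(S)/\Phi(-S)$ decreases strictly from the value $1$. By (3.3), however, it tends to $1$. This contradiction proves $\Phi'(0)\ne0$.

By (3.2), the continuous function $\partial_EL$ has no zero on $[0,\infty)$. Theorems 1 and 2 give

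$$
0<L<\ell(q+1,E)\sim\frac{(q+1)^2}{8E}\qquad(E\to\infty).
$$

The sign of $\partial_EL$ is therefore negative. ∎

## 4. Conclusions

We have studied the moments of a field mode driven by multiplicative white noise, without restricting the order to integers or the noise to be weak. The results are as follows.

1) The exponent of every real order is fixed by Eq. (2.3), which involves only the levels of a self-adjoint quartic oscillator.

2) The exponent obeys the explicit bounds (2.10). They determine the high moments with relative error $O(1/q)$, uniformly in the noise strength. The limiting function is singular at $q\alpha^2=2s_c\simeq2.0$. A static negative squared frequency gives the optimal growth above this point, and a resonant modulation gives it below.

3) For every $q>0$ the exponent is positive at all $\alpha>0$ and increases faster than $\alpha^{2/3}$. When $\omega=\sqrt{m^2+\vec k^2}$, the physical growth rate of every positive moment decreases strictly with both $|\vec k|$ and $m$. This proves, in a sharp form, the conclusion drawn from numerical data in Ref. [1].

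The symmetry $L(q)=L(-2-q)$ extends $\partial_EL<0$ to $q<-2$. The proof in §3 does not cover $-2<q<0$ or a negative mean squared frequency. Colored noise and nonlinear terms also remain to be treated.
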